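\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Dimension-free $H^\infty$ calculus and Riesz transforms for classical Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w$ be an $A_p$ weight on $\R^n$ and let $Q$ be its classical characteristic, taken over Euclidean balls. We prove that the $H^\infty$ calculus of the Laplacian, the vector of Riesz transforms and the centred Hardy--Littlewood maximal operator are bounded on $L^p(w)$ with constants that depend on $p$ and $Q$ but not on $n$. For the first two, the bound is the optimal power $Q^{\max(1,1/(p-1))}$, up to a factor $\log\log Q$ and $\sqrt{\log Q}\,\log\log Q$ respectively. We also show that the heat characteristic of $w$ is bounded by a power of $2Q$, uniformly in $n$. As a negative result, this power cannot be less than two when $p=2$.
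\end{abstract}

\section{Introduction}

The norms of the operators built from the Laplacian $A=-\Delta$ on $\R^n$ have been studied closely in two respects: their dependence on the dimension, and their dependence on a weight. Each question has a good answer by itself. This article is about the two together.

For $\theta\in(0,\pi)$, let $H^\infty(\Sigma_\theta)$ be the algebra of bounded holomorphic functions on the sector $|\arg\lambda|<\theta$, with the supremum norm $\|m\|_{\infty,\theta}$. The operator $m(A)$ is the Fourier multiplier with symbol $m(|\zeta|^2)$. We also consider the Riesz vector $R=\nabla A^{-1/2}$, measured in the Euclidean norm, and the centred maximal operator $Mf(x)=\sup_{r>0}\av{|f|}{B(x,r)}$. Here $\av{\cdot}{B}$ is the mean over $B$. Let $1<p<\infty$. For a weight $w$, put $\sigma=w^{-1/(p-1)}$ and
\[
Q_p^{class}(w)=\sup_{B\text{ ball}}\av{w}{B}\av{\sigma}{B}^{p-1},\qquad
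Q_p^A(w)=\sup_{t>0}\big\|T_tw\,(T_t\sigma)^{p-1}\big\|_\infty ,
\]
where $T_t=e^{-tA}$. We write $\alpha=\max(1,\frac1{p-1})$.

We recall what is known. Without a weight, $R$ and $M$ are bounded on $L^p$ uniformly in $n$ by theorems of Stein \cite{St,SS}. In a fixed dimension, all three operators are bounded on $L^p(w)$ when $Q_p^{class}(w)<\infty$ \cite{Mu,CF}. The optimal power of the characteristic is $\frac1{p-1}$ for $M$ \cite{Bu}, and it is $\alpha$ for the Riesz transforms \cite{Pe} and for general Calder\'on--Zygmund operators \cite{Hy}. The constants in these weighted results depend on $n$.

Apart from results for special classes of weights, as in \cite{DV}, the dimension has been removed from weighted estimates by changing the characteristic. For the Riesz vector, this was done with the Poisson characteristic by Domelevo, Petermichl and Wittwer \cite{DPW}, Dahmani \cite{Dah}, and Domelevo, Petermichl and \v Skreb \cite{DPS}. For $n\ge2$, however, there are $A_2$ weights whose Poisson characteristic is infinite \cite{DPW}. For the functional calculus, Domelevo, Kriegler and Petermichl \cite[Theorem 1.1]{DKP} obtained
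\begin{equation}\label{dkp}
\|m(A)\|_{L^2(w)\to L^2(w)}\le C_\theta\,Q_2^A(w)\,\|m\|_{\infty,\theta}\qquad(\theta>\tfrac\pi2)
\end{equation}
as a case of a theorem on markovian semigroups. The heat characteristic $Q^A_2$ is equivalent to the classical one (\cite{PV}, \cite[Remark 2.17]{DKP}), but the known comparison loses a factor that is at least exponential in $n$. For the corresponding BMO norms, Slavin and Zatitskii \cite{SZ} proved a comparison with loss $\sqrt n$.

We show that no change of characteristic is needed. From now on,
\[
Q=Q_p^{class}(w)<\infty,\qquad L=\log(16Q).
\]
Our first two results recover the optimal exponent $\alpha$ with constants that are free of the dimension.

\begin{thm}[see Section \ref{sec-calculus}]\label{thm-calculus}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for all $n$, all $w$, all $\theta\in(\frac\pi2,\pi)$ and all $m\in H^\infty(\Sigma_\theta)$,
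\[
\|m(A)\|_{L^p(w)\to L^p(w)}\le C_p\,(\theta-\tfrac\pi2)^{-5}\,Q^\alpha\,\log L\;\|m\|_{\infty,\theta}.
\]
\end{thm}

\begin{thm}[see Section \ref{sec-riesz}]\label{thm-riesz}
Let $1<p<\infty$. There is a constant $C_p$, depending only on $p$, such that for all $n$ and all $w$,
\[
\Big\|\Big(\sum_{k=1}^n|R_kf|^2\Big)^{1/2}\Big\|_{L^p(w)}\le C_p\,Q^\alpha\sqrt L\,\log L\;\|f\|_{L^p(w)} .
\]
\end{thm}

The third result contains a dimension-free form of Muckenhoupt's theorem. Here we do not obtain the optimal exponent.

\begin{thm}[see Section \ref{sec-heat}]\label{thm-heat}
Let $1<p<\infty$. There is an exponent $\kappa$, depending only on $p$, such that for all $n$ and all $w$,
\[
Q_p^A(w)\le(2Q)^\kappa\qquad\text{and}\qquad\|M\|_{L^p(w)\to L^p(w)}\le(2Q)^\kappa .
\]
\end{thm}

One might hope to deduce Theorem \ref{thm-calculus} for $p=2$ from \eqref{dkp} and a good comparison of the two characteristics. The following negative result rules this out.

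\begin{prop}[see Section \ref{sec-negative}]\label{prop-negative}
If $\kappa<2$, no estimate $Q_2^A(w)\le C\,Q_2^{class}(w)^\kappa$ holds with $C$ independent of $n$ and $w$.
\end{prop}

We therefore replace Brownian motion by a random walk whose $j$-th step is uniformly distributed in a ball of radius $\eps^jr$. The central fact, Proposition \ref{prop-walk}, is that $w$ has martingale characteristic at most $C_pQ$ along this walk as soon as $\eps\le L^{-1/2}$. Its proof has two ingredients. Testing the $A_p$ condition on off-centre balls shows that a smoothed ball average of $w$ has a Lipschitz logarithm at the scale $r/\sqrt n$. Concentration of measure then shows that the later steps hardly change this average.

The factor $\log L$ in Theorems \ref{thm-calculus} and \ref{thm-riesz} counts the dyadic scales skipped in one step. Martingales with widely separated scales were used for maximal inequalities by Naor and Tao \cite{NT}, where the separation depends on the dimension. Here it depends only on the weight.

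The article is organized as follows. Section \ref{sec-prelim} collects facts on martingales and on the Fourier transform of the ball. The random walk is studied in Section \ref{sec-walk}. Sections \ref{sec-calculus}, \ref{sec-riesz} and \ref{sec-heat} contain the proofs of the three theorems. Section \ref{sec-negative} contains the negative result and the questions left open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Weights}

The constants $c,C>0$, and those implicit in $\lesssim$, depend only on $p$. Since $L>2$, any such constant and any fixed power of $Q$ can be absorbed in a factor $e^{CL}$. We have $Q^{class}_{p'}(\sigma)=Q^{1/(p-1)}$, so a statement about $w$ applies also to $\sigma$, with $L$ changed by a bounded factor. By H\"older's inequality,
\begin{equation}\label{holder}
(|E|/|B|)^p\,w(B)\le Q\,w(E)\qquad(E\subset B,\ B\text{ a ball}).
\end{equation}
We write $\langle f,g\rangle=\int f\cdot g$. Operator norms on $L^p(w)$ are estimated by testing on $f\in L^2\cap L^p(w)$ and $g\in L^2\cap L^{p'}(\sigma)$.

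\subsection{Martingales}

Let $\F_0\subset\dots\subset\F_N$ be a filtration on a measure space that is $\sigma$-finite on $\F_0$, with conditional expectations $\E_j$. For a function $F$ with values in a Euclidean space, put $d_jF=\E_jF-\E_{j-1}F$ if $1\le j\le N$, and $d_jF=0$ otherwise. Put
\[
D_jF=|d_jF|+\E_j|d_{j+1}F|\qquad(0\le j\le N).
\]
The next lemma is a variant of results in \cite{TTV,La,DPS}. We include the proof, which follows \cite{Ler,La,Mo}.

\begin{lemma}\label{lem-mart}
Let $w$ be a weight on this space with $\E_jw\,(\E_j\sigma)^{p-1}\le K$ for all $j$. Then
\begin{enumerate}
\item $\|\max_j\E_j|F|\|_{L^p(w)}\lesssim K^{1/(p-1)}\|F\|_{L^p(w)}$;
\item $\int\sum_jD_jF\,D_jG\lesssim K^\alpha\|F\|_{L^p(w)}\|G\|_{L^{p'}(\sigma)}$;
\item $\|(\sum_j|d_jF|^2)^{1/2}\|_{L^p(w)}\lesssim K^\alpha\|F\|_{L^p(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\E_j^w$ and $M^w$ for the conditional expectations and Doob's maximal operator under the measure with density $w$, and similarly for $\sigma$. Put $F'=|F|/\sigma$ and $G'=|G|/w$.

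1. We have
\[
(\E_j|F|)^{p-1}\le K\,(\E_j^\sigma F')^{p-1}/\E_jw\le K\,\E_j^w\big[(M^\sigma F')^{p-1}/w\big].
\]
Apply Doob's inequality in $L^{p'}(w)$ and then in $L^p(\sigma)$.

2. Let $u_j=\E_j|F|$ and $v_j=\E_j|G|$. Put $\tau_0=0$. Let $\tau_{k+1}$ be the first $j>\tau_k$ with $u_j>4u_{\tau_k}$ or $v_j>4v_{\tau_k}$, and $\infty$ if there is none. The sets $Z_k=\{\tau_k<\infty=\tau_{k+1}\}$ are disjoint, and $\E_{\tau_k}1_{Z_k}\ge\frac12$ on $\{\tau_k<\infty\}$.

We first claim that on $\{\tau_k<\infty\}$,
\begin{equation}\label{between}
\E_{\tau_k}\sum_{\tau_k<j<\tau_{k+1}}(D_jF)^2\lesssim u_{\tau_k}^2 .
\end{equation}
Let $\lambda=4u_{\tau_k}$, which we may assume positive. Put $H(x)=(\lambda^2+|x|^2)^{1/2}$ and $q(z)=\min(|z|^2/\lambda,|z|)$. The function $H$ is convex, and its Hessian is at least $c/\lambda$ on $|x|\le2\lambda$. Hence
\[
H(x+z)-H(x)-\nabla H(x)\cdot z\gtrsim q(z)\qquad(|x|\le\lambda).
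\]
Summing along the stopped martingale gives
\[
\E_{\tau_k}\sum_{\tau_k\le j<\tau_{k+1}}q(d_{j+1}F)\lesssim\E_{\tau_k}H(F)\le2\lambda .
\]
For $\tau_k<j<\tau_{k+1}$, both $|d_jF|$ and $\E_j|d_{j+1}F|$ are at most $2\lambda$. Therefore $(D_jF)^2\lesssim\lambda q(d_jF)+\lambda\E_jq(d_{j+1}F)$, and \eqref{between} follows. The same holds for $G$.

At the stopping times, $D_{\tau_k}F\le3u_{\tau_k}+4u_{\tau_{k-1}}$, with the last term absent for $k=0$. Also $\E_{\tau_{k-1}}[u_{\tau_k}1_{\tau_k<\infty}]\le u_{\tau_{k-1}}$, and likewise for $G$. With \eqref{between} and the Cauchy--Schwarz inequality, this yields
\[
\int\sum_jD_jF\,D_jG\lesssim\sum_k\int_{\tau_k<\infty}u_{\tau_k}v_{\tau_k}.
\]

To bound the right side, we may assume $p\ge2$ by symmetry. Write $\tau=\tau_k$, $a=\E_\tau(w1_{Z_k})$ and $b=\E_\tau(\sigma1_{Z_k})$. H\"older's inequality gives $a^{1/p}b^{1/p'}\ge\frac12$, so that
\[
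\E_\tau w\,\E_\tau\sigma\le Kb^{2-p}\lesssim Kb^{1/p}a^{1/p'}.
\]
Thus $u_\tau v_\tau\lesssim K(b^{1/p}\E^\sigma_\tau F')(a^{1/p'}\E_\tau^wG')$. Since the $Z_k$ are disjoint, the sum is at most $CK\|M^\sigma F'\|_{L^p(\sigma)}\|M^wG'\|_{L^{p'}(w)}$. Doob's inequality concludes.

3. By part 2, the operators $\sum_j\pm d_j$ have norm $\lesssim K^\alpha$ on $L^p(w)$. Average over the signs.
\end{proof}

We apply the lemma to random walks. Let $U_0,U_1,\dots$ be independent symmetric random vectors in $\R^n$ with convergent sum, and let $\pi_j$ be the law of $\sum_{i\ge j}U_i$. Let $Y_0$ be distributed according to Lebesgue measure, independently of the $U_i$. Put
\[
Y_{j+1}=Y_j+U_j,\qquad X=\lim_jY_j,\qquad\F_j=\sigma(Y_0,\dots,Y_j).
\]
Then $X$ and each $Y_j$ are distributed according to Lebesgue measure, and $\E_jf(X)=\pi_j*f(Y_j)$. So Lemma \ref{lem-mart} applies to the weight $w(X)$ with
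\[
K=\sup_j\|(\pi_j*w)(\pi_j*\sigma)^{p-1}\|_\infty .
\]
Since $\int\E_jf(X)\cdot\E_jg(X)=\langle\pi_j*\pi_j*f,g\rangle$, part 2 gives
\begin{equation}\label{walk-bilinear}
\sum_{j\ge0}\big|\langle(\pi_{j+1}*\pi_{j+1}-\pi_j*\pi_j)*f,g\rangle\big|\lesssim K^\alpha\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\end{equation}
As in Rota's dilation, conditioning $\E_jf(X)$ on $X$ gives $\pi_j*\pi_j*f(X)$. With Gaussian steps and finite sets of times, part 1 therefore gives
\begin{equation}\label{heat-max}
\|T^*f\|_{L^p(w)}\lesssim Q_p^A(w)^{1/(p-1)}\|f\|_{L^p(w)},\qquad T^*f=\sup_{t>0}T_t|f|.
\end{equation}
The constant in \eqref{heat-max} is locally bounded in $p$.

\subsection{The uniform measure on a ball}

Let $\beta_\ell$ be the uniform probability measure on $B(0,\sqrt n\,\ell)$. It is the projection of the uniform measure on the sphere of the same radius in $\R^{n+2}$. Concentration on that sphere \cite[Section 2.3]{Led} gives, for every $\Lambda$-Lipschitz function $u$,
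\begin{equation}\label{conc}
\int e^u\,d\beta_\ell\le\exp\Big(\int u\,d\beta_\ell+\tfrac12\ell^2\Lambda^2\Big).
\end{equation}

The Fourier transform of $\beta_\ell$ is $\varphi(\ell|\zeta|)$, where $\varphi$ is the characteristic function of one coordinate under $\beta_1$. This coordinate has variance at most $1$, and its density is even, unimodal and bounded by an absolute constant. Hence, for $u>0$,
\begin{equation}\label{phi}
|\varphi(u)|\le\min(1,C/u),\qquad1-\varphi(u)^2\le u^2,\qquad|\varphi'(u)|\le\min(u,1).
\end{equation}
Explicitly, $\varphi(u)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$ with $\nu=n/2$ and $z=\sqrt n\,u$. Put $\gamma_a(s)=\Gamma(a-s)/\Gamma(a)$. The integrals of Weber and Schafheitlin \cite[\S\S13.24, 13.41]{Wa} give, for $0<\operatorname{Re}s<\frac12$,
\begin{align}
\int_\R\varphi(e^{x/2})\,e^{sx}\,dx&=\frac{(4/n)^s\,\Gamma(s)}{\gamma_{\nu+1}(s)},\label{mellin1}\\
\int_\R\varphi(e^{x/2})^2e^{sx}\,dx&=\frac{n^{-s}\,\Gamma(s)\,\gamma_{\nu+1/2}(s)}{\gamma_{\nu+1}(s)\,\gamma_{n+1}(s)}.\label{mellin2}
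\end{align}
For real $\tau$,
\begin{equation}\label{gamma}
|\gamma_a(i\tau)|=\prod_{k\ge0}\Big(1+\frac{\tau^2}{(a+k)^2}\Big)^{-1/2}.
\end{equation}
This is at most $1$ and increases with $a$. On the real line we use the convention $\hat F(\tau)=\int F(x)e^{i\tau x}dx$.

\section{The random walk and its main properties}\label{sec-walk}

We begin with a volume estimate. Let $B=B(0,r)$ with $r=\sqrt n\,\ell$, and let $1\le b\le\sqrt n/4$. Let $S_b$ be the set of $y'\in\R^{n-1}$ over which the chord of $B$ has half-length $(r^2-|y'|^2)^{1/2}$ between $b\ell$ and $2b\ell$. The ratio of the volumes of the unit balls of $\R^{n-1}$ and $\R^n$ is comparable to $\sqrt n$. Therefore
\begin{equation}\label{chords}
\frac{\ell\,|S_b|}{|B|}\gtrsim\Big(1-\frac{b^2}n\Big)^{\frac{n-1}2}-\Big(1-\frac{4b^2}n\Big)^{\frac{n-1}2}\gtrsim e^{-b^2}.
\end{equation}

Fix a centre $x_0$. For $v>0$, put $B_v=B(x_0,\sqrt v)$ and $h(v)=\exp\av{\log w}{B_v}$. By Jensen's inequality and the definition of $Q$,
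\begin{equation}\label{geo}
h(v)\le\av{w}{B_v}\le Q\,h(v),\qquad\av{\sigma}{B_v}^{p-1}\le Q/h(v).
\end{equation}
Two concentric balls overlap substantially only if their radii differ by a factor $1+O(1/n)$. The next lemma controls $h$ over the much longer range $1+O(1/\sqrt n)$.

\begin{lemma}\label{lem-radial}
Let $n\ge16$, $2/n\le\eta\le1/4$ and $J=[(1-\eta)v,(1+\eta)v]$. Then
\begin{equation}\label{radial1}
\av{h}{J}\,\av{h^{-1/(p-1)}}{J}^{p-1}\lesssim Q\,e^{pn\eta^2},
\end{equation}
and
\begin{equation}\label{radial2}
\av{w}{B_{(1-\eta)v}}\le e^{CL}(n\eta)^p\,e^{pn\eta^2}\av{w}{B_v}.
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $O$ be a Haar distributed orthogonal matrix, and let $\rho$ be the length of an independent uniform point of the unit ball. Then
\[
h(|x|^2)=\exp\E\log w(\rho Ox).
\]
Each weight $w(\rho O\,\cdot)$ has characteristic $Q$. By H\"older's inequality, their geometric mean $x\mapsto h(|x|^2)$ has characteristic at most $Q$. We test this on an off-centre ball.

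Put $b=\max(1,\eta\sqrt n)$. Choose $d$ and $r=\sqrt n\,\ell$ such that
\[
r^2+d^2=v,\qquad b\ell\le d\le r,\qquad2bd\ell=\eta v.
\]
This is possible because $2bd\ell/v$ runs from $2b^2/(n+b^2)$ to $b/\sqrt n$ as $d/r$ runs from $b/\sqrt n$ to $1$.

Let $y'\in S_b$, let $a$ be the half-length of the chord over $y'$, and let $x=(d+y_1,y')$. As $y_1$ runs over $[-a,a]$, the number $|x|^2$ goes from $v-2ad$ to $v+2ad$. It thus covers $J$, at a speed at most $6d$. Since $|J|=4bd\ell$, every $F\ge0$ satisfies
\[
\int_{-a}^aF(|x|^2)\,dy_1\ge\tfrac23\,\ell\,\av{F}{J}.
\]
Integrating over $S_b$ and using \eqref{chords}, we get $\av{F(|x|^2)}{B(de_1,r)}\gtrsim e^{-b^2}\av{F}{J}$. Taking $F=h$ and $F=h^{-1/(p-1)}$ proves \eqref{radial1}.

By \eqref{holder} and \eqref{geo}, $h$ varies by a factor at most $e^{CL}$ on any subinterval of $J$ of length $v/n$. Hence the left side of \eqref{radial1} is at least $e^{-CL}(n\eta)^{-p}h((1-\eta)v)/h(v)$. This gives \eqref{radial2}.
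\end{proof}

Next we show that linear functions have Gaussian tails under the measure $w\,dx$ on a ball.

\begin{lemma}\label{lem-tail}
For every ball $B=B(x,\sqrt n\,\ell)$, every unit vector $e$ and every $a\ge0$,
\[
w\big(\{y\in B:|(y-x)\cdot e|>a\ell\}\big)\le e^{CL-ca^2}\,w(B).
\]
In particular, $\int_B|(y-x)\cdot e|\,w(y)\,dy\lesssim\sqrt L\,\ell\,w(B)$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=\sqrt n\,\ell$. It is enough to consider the cap $\{y\in B:y\cdot e>a\ell\}$. The estimate is trivial for $a\le\sqrt L$. Fix $c_0\le\frac14$ with $pc_0^2\le\frac18$, and suppose first that $\sqrt L\le a\le c_0\sqrt n$.

The cap lies in the ball $B'$ of centre $a\ell e$ and squared radius $r^2(1-a^2/n)$. We have $|B'|\le e^{-a^2/2}|B|$. By \eqref{radial2} with $\eta=a^2/n$,
\[
\av{w}{B'}\le e^{CL}a^{2p}e^{a^2/8}\av{w}{B(a\ell e,r)}.
\]
By \eqref{chords} with $b=\sqrt L$, two balls of radius $r$ whose centres are at distance at most $\sqrt L\,\ell$ share a proportion $\gtrsim e^{-L}$ of their volume. By \eqref{holder}, their $w$-measures differ by a factor at most $e^{CL}$. A chain of $\lceil a/\sqrt L\rceil$ such steps gives
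\[
\av{w}{B(a\ell e,r)}\le e^{Ca\sqrt L}\av{w}{B}.
\]
Altogether, $w(B')\le e^{CL-a^2/4}w(B)$.

If $c_0\sqrt n<a\le\sqrt n$, we use what has been proved with $c_0a$ in place of $a$. If $a>\sqrt n$, the cap is empty. The last assertion follows by integrating in $a$.
\end{proof}

For $0<\eps\le L^{-1/2}$, define the compactly supported probability measures
\[
\mu_\ell=\beta_\ell*\beta_{\eps\ell}*\beta_{\eps^2\ell}*\cdots .
\]

\begin{prop}\label{prop-walk}
For all $\ell>0$ and $0<\eps\le L^{-1/2}$, we have $(\mu_\ell*w)(\mu_\ell*\sigma)^{p-1}\lesssim Q$ on $\R^n$.
\end{prop}

\begin{proof}
Let $r=\sqrt n\,\ell$, $V=|B(0,r)|$ and $q=p+p'+1$. The density of $\beta_\ell$ is bounded by the Lipschitz function
\[
k(y)=V^{-1}\min\big(1,(r/|y|)^{qn}\big).
\]
Fix $x$ and put $B^s=B(x,re^{s/n})$, so that $|B^s|=e^sV$. Then
\[
k*w(x)=\frac qV\int_0^\infty e^{-qs}w(B^s)\,ds,
\]
and likewise for $\sigma$. Using the larger of the two balls, we have $w(B^s)\sigma(B^t)^{p-1}\le Qe^{p(s+t)}V^p$. Since $q>\max(p,p')$, integrating in $t$ and then in $s$ gives
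\begin{equation}\label{k-char}
(k*w)(k*\sigma)^{p-1}\lesssim Q .
\end{equation}

For a unit vector $e$, we have
\[
|\partial_ek(y)|\le\frac{q\,|y\cdot e|}{\ell^2V}\min\big(1,(r/|y|)^{qn+2}\big).
\]
The last assertion of Lemma \ref{lem-tail}, applied to the balls $B^s$, now gives
\[
|\partial_e(k*w)(x)|\lesssim\frac1{\ell^2V}\int_0^\infty e^{-(q+2/n)s}\,\sqrt L\,\ell e^{s/n}\,w(B^s)\,ds\lesssim\frac{\sqrt L}\ell\,k*w(x).
\]
So $\log(k*w)$ is Lipschitz with constant $C\sqrt L/\ell$, and so is $\log(k*\sigma)$.

Apply \eqref{conc} successively to the factors of $\mu_{\eps\ell}$. Since $L\sum_{i\ge1}\eps^{2i}\le2$, we obtain
\[
\mu_\ell*w\le\mu_{\eps\ell}*(k*w)\lesssim\exp\big(\mu_{\eps\ell}*\log(k*w)\big),
\]
and the same for $\sigma$. Multiply the first estimate by the $(p-1)$-th power of the second, and use \eqref{k-char}.
\end{proof}

The Fourier transform of $\mu_\ell$ is $\Phi_\eps(\ell|\zeta|)$, where $\Phi_\eps(u)=\prod_{i\ge0}\varphi(\eps^iu)$. By \eqref{phi},
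\begin{equation}\label{Phi}
0\le1-\Phi_\eps(\eps u)^2\le\min(1,2\eps^2u^2),\qquad\int_0^\infty\big|\Phi_\eps(u)^2-\varphi(u)^2\big|\,\frac{du}u\lesssim\eps .
\end{equation}

\section{The positive result for the $H^\infty$ calculus}\label{sec-calculus}

As in \cite{DKP}, we first prove a bilinear estimate and then pass to the calculus by a deconvolution in the manner of \cite[Section 4]{CDMY}. Put
\[
\psi_\eps(u)=\Phi_\eps(\eps u)^2-\Phi_\eps(u)^2 .
\]
By \eqref{phi}, this function belongs to $L^1(du/u)$.

\begin{prop}\label{prop-bilinear}
For $0<\eps\le L^{-1/2}$,
\[
\int_0^\infty\big|\langle\psi_\eps(\ell\sqrt A)f,g\rangle\big|\,\frac{d\ell}\ell\lesssim Q^\alpha\log(1/\eps)\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
\end{prop}

\begin{proof}
Use the walk whose step $U_j$ has law $\beta_{\eps^j\ell_0}$, so that $\pi_j=\mu_{\eps^j\ell_0}$. By Proposition \ref{prop-walk}, \eqref{walk-bilinear} holds with $K\lesssim Q$. Taking $\ell_0=\eps^{-i}\ell$ and letting $i\to\infty$, we get
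\[
\sum_{j\in\Z}\big|\langle\psi_\eps(\eps^j\ell\sqrt A)f,g\rangle\big|\lesssim Q^\alpha\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
Integrate over $\ell\in[\eps,1]$ with respect to $d\ell/\ell$.
\end{proof}

The deconvolution is done on one frequency interval at a time, with its own value of $\eps$. The spectrum of a bounded function is the support of its Fourier transform.

\begin{lemma}\label{lem-block}
Let $k\in\Z$, and let $F\in L^\infty(\R)$ have spectrum in $[k-1,k+1]$. Then
\[
\|F(\log A)\|_{L^p(w)\to L^p(w)}\lesssim Q^\alpha\log L\,(|k|+2)^4e^{\pi|k|/2}\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(|k|+2)$ and
\[
\chi(x)=\varphi(e^{(x-\delta)/2})^2-\varphi(e^{x/2})^2 .
\]
This is an integrable function. By \eqref{mellin2},
\[
\hat\chi(\tau)=\frac{e^{i\delta\tau}-1}{i\tau}\cdot\frac{n^{-i\tau}\,\Gamma(1+i\tau)\,\gamma_{\nu+1/2}(i\tau)}{\gamma_{\nu+1}(i\tau)\,\gamma_{n+1}(i\tau)}.
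\]
We have $|\Gamma(1+i\tau)|\ge e^{-\pi|\tau|/2}$. By \eqref{gamma}, $|\gamma_{n+1}(i\tau)|\le1$ and
\[
\Big|\frac{\gamma_{\nu+1/2}(i\tau)}{\gamma_{\nu+1}(i\tau)}\Big|\ge\Big|\frac{\gamma_{\nu+1/2}(i\tau)}{\gamma_{\nu+3/2}(i\tau)}\Big|\ge\frac1{1+|\tau|}.
\]
Hence $|\hat\chi|\gtrsim\delta^2e^{-\pi|k|/2}$ on $[k-2,k+2]$. Moreover, $\Gamma'(z)/\Gamma(z)=\log z+O(1)$ for $\operatorname{Re}z\ge1$. The terms $\log n$ cancel in $\hat\chi'/\hat\chi$, so that $|\hat\chi'/\hat\chi|\lesssim1/\delta$ on the same interval.

Let $\eta\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-\frac32,\frac32]$. Define $\omega$ by $\hat\omega(\tau)=\eta(\tau-k)/\hat\chi(\tau)$. Then
\[
\|\omega\|_1\lesssim\|\hat\omega\|_{W^{1,2}}\lesssim\Lambda,\qquad\Lambda=(|k|+2)^3e^{\pi|k|/2}.
\]
Every bounded $G$ with spectrum in $[k-1,k+1]$ satisfies $G=G*\omega*\chi$.

Now put $\eps=c_1/(\Lambda\sqrt L)$, $\eps'=e^{-\delta/2}\eps$ and
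\[
\Psi(x)=\psi_{\eps'}(e^{x/2}/\eps)-\psi_\eps(e^{x/2}/\eps).
\]
If $\Phi_\eps$ and $\Phi_{\eps'}$ are replaced by $\varphi$ in this expression, it becomes $\chi(x)$. So $\|\chi-\Psi\|_1\lesssim\eps$ by \eqref{Phi}. We choose the constant $c_1\le1$ so small that $\rho=\omega*(\chi-\Psi)$ has $\|\rho\|_1\le\frac12$.

The identity $G=G*\omega*\Psi+G*\rho$ can be iterated, because convolution does not enlarge the spectrum. It gives
\[
F=b*\Psi,\qquad b=\sum_{i\ge0}F*\rho^{*i}*\omega,\qquad\|b\|_\infty\lesssim\Lambda\|F\|_\infty .
\]
Proposition \ref{prop-bilinear}, used for $\eps$ and for $\eps'$, bounds the norm of $(b*\Psi)(\log A)$ by $CQ^\alpha\log(1/\eps')\|b\|_\infty$. Finally, $\log(1/\eps')\lesssim(|k|+2)\log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-calculus}]
The function $F(x)=m(e^x)$ is bounded and holomorphic on the strip $|\operatorname{Im}x|<\theta$. Choose $\phi$ with $\hat\phi\in C_c^\infty(-1,1)$ and $\sum_k\hat\phi(\tau-k)=1$. Put $F_k=F*(e^{-ik\,\cdot}\phi)$, which has spectrum in $[k-1,k+1]$. The function $\phi$ is entire and decays rapidly on horizontal strips, so a shift of the contour gives
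\[
\|F_k\|_\infty\lesssim e^{-\theta|k|}\|m\|_{\infty,\theta}.
\]
Thus $F=\sum_kF_k$ uniformly on $\R$. Apply Lemma \ref{lem-block} to each term, and use
\[
\sum_{k\in\Z}(|k|+2)^4e^{-(\theta-\pi/2)|k|}\lesssim(\theta-\tfrac\pi2)^{-5}.\qedhere
\]
\end{proof}

\section{The positive result for the Riesz vector}\label{sec-riesz}

We write $R$ as an average of martingale shifts along the walk. The model for this is the dyadic representation in \cite{PTV}.

Let $0<\eps\le L^{-1/2}$ and $\ell_j=\eps^j\ell_0$, and let $U_j$ have law $\beta_{\ell_j}$. Let $f$ be real valued and $g$ be $\R^n$-valued. Put $F=f(X)$, $G=g(X)$ and
\[
\xi_j=U_j/\ell_j,\qquad a_j=\E_j[\xi_j\,d_{j+1}F].
\]
On the path space we write $w$ and $\sigma$ for $w(X)$ and $\sigma(X)$. The vector $\xi_j$ has length about $\sqrt n$, but only one of its components enters $|a_j|$.

\begin{prop}\label{prop-shift}
We have $\displaystyle\int\sum_{j=1}^{N-1}|a_j|\,|d_jG|\lesssim Q^\alpha\sqrt L\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$.
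\end{prop}

\begin{proof}
Choose $\F_j$-measurable unit vectors $e_j$ with $|a_j|=a_j\cdot e_j$. Put $E_{j,k}=\{|\xi_j\cdot e_j|>k\}$. For every integer $k_0\ge1$,
\begin{equation}\label{split}
|a_j|\le k_0\,\E_j|d_{j+1}F|+\sum_{k\ge k_0}\E_j\big[1_{E_{j,k}}|d_{j+1}F|\big].
\end{equation}
By Proposition \ref{prop-walk} and part 2 of Lemma \ref{lem-mart}, the first term contributes at most $Ck_0Q^\alpha\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$.

For the other terms, consider the linear operator
\[
P_k:(u_j)_j\mapsto\big(\E_j[1_{E_{j,k}}u_j]\big)_j .
\]
By part 1 of Lemma \ref{lem-mart}, its norm on $L^p(w;\ell^\infty)$ is at most $e^{CL}$. The same bound holds on $L^p(w;\ell^1)$, by duality and part 1 for $\sigma$.

On $L^p(w;\ell^p)$ there is a gain. Given $\F_j$ and $U_{j+1},U_{j+2},\dots$, the point $X$ is uniformly distributed in a ball of centre $X-U_j$. Lemma \ref{lem-tail} for $\sigma$ therefore gives
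\[
\E_j[1_{E_{j,k}}\sigma]\le e^{CL-ck^2}\,\E_j\sigma .
\]
By H\"older's inequality and Proposition \ref{prop-walk},
\[
\int\big|\E_j[1_{E_{j,k}}u]\big|^pw\le\int\E_j[|u|^pw]\,\big(\E_j[1_{E_{j,k}}\sigma]\big)^{p-1}\,\E_jw\le e^{CL-ck^2}\int|u|^pw .
\]
Interpolating between $\ell^p$ and either $\ell^1$ or $\ell^\infty$, we see that $P_k$ has norm at most $e^{CL-ck^2}$ on $L^p(w;\ell^2)$.

Now apply the Cauchy--Schwarz and H\"older inequalities, and part 3 of Lemma \ref{lem-mart} for $F$ and for $G$. The $k$-th term of \eqref{split} then contributes at most $e^{CL-ck^2}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$. It remains to take for $k_0$ a sufficiently large constant multiple of $\lceil\sqrt L\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-riesz}]
Since $\xi_j$ has mean zero, $a_j=\E_j[\xi_j\,\mu_{\ell_{j+1}}*f(Y_j+U_j)]$. Hence $a_j=(K_jf)(Y_j)$, where $K_j$ has the symbol
\[
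-\varphi'(u)\,\Phi_\eps(\eps u)\,\frac{i\zeta}{|\zeta|},\qquad u=\ell_j|\zeta| .
\]
It follows that
\[
\int a_j\cdot d_jG=\langle K_jf,\mu_{\ell_j}*g\rangle-\langle\beta_{\ell_{j-1}}*K_jf,\mu_{\ell_{j-1}}*g\rangle=\langle\vartheta(\ell_j\sqrt A)Rf,g\rangle,
\]
where
\[
\vartheta(u)=-\varphi'(u)\varphi(u)\,\Phi_\eps(\eps u)^2\big(1-\varphi(u/\eps)^2\big).
\]
By \eqref{phi}, $|\varphi'(u)\varphi(u)|/u\lesssim(1+u^2)^{-1}$. So $I_\eps=\int_0^\infty\vartheta(u)\,du/u$ converges absolutely. Averaging Proposition \ref{prop-shift} over the scales, as in the proof of Proposition \ref{prop-bilinear}, gives
\[
|I_\eps|\,|\langle Rf,g\rangle|\le\int_0^\infty\big|\langle\vartheta(\ell\sqrt A)Rf,g\rangle\big|\,\frac{d\ell}\ell\lesssim Q^\alpha\sqrt L\,\log(1/\eps)\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]

We still have to bound $I_\eps$ from below. Integration by parts and \eqref{phi} give
\[
I=-\int_0^\infty\varphi'(u)\varphi(u)\,\frac{du}u=\frac12\int_0^\infty\frac{1-\varphi(u)^2}{u^2}\,du\gtrsim1 .
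\]
By \eqref{phi} and \eqref{Phi},
\[
|I_\eps-I|\lesssim\int_0^\infty\frac{\min(1,\eps^2u^2)+\min(1,\eps^2u^{-2})}{1+u^2}\,du\lesssim\eps .
\]
So $I_\eps\gtrsim1$ when $\eps=c/\sqrt L$ with a small constant $c$. For this choice, $\log(1/\eps)\lesssim\log L$.
\end{proof}

\section{The heat characteristic and the maximal function}\label{sec-heat}

The Gaussian measure on $\R^n$ is the projection of the one on $\R^{n+2}$. Therefore
\begin{equation}\label{mixture}
T_tf(x_0)=\E\av{f}{B(x_0,\sqrt V)},\qquad V=2t\chi^2_{n+2},
\end{equation}
where $\chi^2_{n+2}$ is a chi-square variable with $n+2$ degrees of freedom. Write $V=v_0e^Y$ with $v_0=2t(n+2)$. The density of $Y$ is proportional to $\exp(-\frac{n+2}2(e^y-1-y))$, so it is at most
\begin{equation}\label{density}
C\sqrt n\,\exp\big(-cn\min(y^2,|y|)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-heat}, first estimate]
We have to show that $T_tw\,(T_t\sigma)^{p-1}\le e^{CL}$ at any point $x_0$. Let $C_0\ge16$ be a large constant, to be chosen below.

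Suppose first that $n<C_0L$. If $Y\le0$, then $\av{w}{B_V}\le e^{-nY/2}\av{w}{B_{v_0}}$. If $Y>0$, then $\av{w}{B_V}\le Qe^{pnY/2}\av{w}{B_{v_0}}$ by \eqref{holder}. By Stirling's formula, $\E e^{-nY/2}$ and $\E e^{pnY/2}$ are at most $C^n$. Thus $T_tw(x_0)\le C^nQ\av{w}{B_{v_0}}$. The same argument applies to $\sigma$, and the claim follows.

Suppose now that $n\ge C_0L$. By \eqref{geo} and \eqref{mixture}, it suffices to prove
\begin{equation}\label{goal}
\E h(V)\,\big(\E h(V)^{-1/(p-1)}\big)^{p-1}\le e^{CL}.
\end{equation}
Put $\delta=\sqrt{L/n}$ and $J_i=[v_0e^{i\delta},v_0e^{(i+1)\delta}]$ for $i\in\Z$. Let $a_i$ and $b_i$ be the means of $h$ and $h^{-1/(p-1)}$ over $J_i$. Estimate \eqref{radial1} applies to $J_i\cup J_{i+1}$ with $\eta=\tanh\delta$. It gives
\[
a_ib_k^{p-1}\le e^{CL}\qquad(|i-k|\le1).
\]
Since $a_ib_i^{p-1}\ge1$, we deduce that $a_i\le e^{CL|i|}a_0$ and $b_i\le e^{CL|i|}b_0$. Here $C$ does not depend on $C_0$. By \eqref{density},
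\[
\E h(V)\lesssim a_0\sqrt L\sum_{i\ge0}\exp\Big(CL(i+1)-c\min\big(Li^2,\sqrt{nL}\,i\big)\Big).
\]
We have $\sqrt{nL}\ge\sqrt{C_0}\,L$. So for $C_0$ large enough, the right side is at most $e^{CL}a_0$. In the same way, $\E h(V)^{-1/(p-1)}\le e^{CL}b_0$. This proves \eqref{goal}.
\end{proof}

For the maximal function, we write $\beta_\ell$ as a signed mixture of heat kernels plus a very small remainder. The remainder is handled with the Mellin transform, as in \cite{CM}.

\begin{proof}[Proof of Theorem \ref{thm-heat}, second estimate]
Comparing the density of $\beta_\ell$ with the kernel of $T_{\ell^2/2}$ gives $Mf\lesssim\sqrt n\,T^*f$; see \cite[Proposition 4.2]{SZ}. By \eqref{heat-max} and the first estimate, $T^*$ has norm at most $e^{CL}$ on $L^p(w)$. We may therefore assume that $n$ is larger than an absolute constant.

\emph{The decomposition.} Let $\lambda$ be the law of $\log(\chi^2_{n+2}/n)$. By \eqref{mixture},
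\[
T_{\ell^2/2}f=\int\beta_{\ell e^{y/2}}*f\,d\lambda(y).
\]
By \eqref{density}, $\int|y|\,d\lambda(y)\lesssim n^{-1/2}$. So $|\hat\lambda'|\lesssim n^{-1/2}$, and $|\hat\lambda|\ge\frac12$ on $[-2s,2s]$ for $s=c\sqrt n$. With $\eta$ as in Lemma \ref{lem-block}, define $\omega$ by $\hat\omega(\tau)=\eta(\tau/s)/\hat\lambda(\tau)$. After rescaling by $s$, this function has bounded $W^{1,2}$ norm, so $\|\omega\|_1\lesssim1$. Put
\[
S_\ell f=\beta_\ell*f-\int\omega(y)\,T_{\ell^2e^y/2}f\,dy,\qquad S^*f=\sup_{\ell>0}|S_\ell f|.
\]
Then, for $f\ge0$ in the first inequality and for all $f$ in the second,
\begin{equation}\label{pointwise}
Mf\le CT^*f+S^*f,\qquad S^*f\lesssim\sqrt n\,T^*f.
\end{equation}

\emph{The $L^2$ estimate.} By \eqref{mellin1} and the definition of $\omega$,
\[
S_\ell=\frac1{2\pi}\int_\R\big(1-\eta(\tau/s)\big)\frac{(4/n)^{i\tau}\Gamma(i\tau)}{\gamma_{\nu+1}(i\tau)}\,(\ell^2A)^{-i\tau}\,d\tau .
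\]
Take the integer $a=\lfloor s/e\rfloor$, which lies between $2$ and $\nu+1$. By \eqref{gamma},
\[
\Big|\frac{\Gamma(i\tau)}{\gamma_{\nu+1}(i\tau)}\Big|\le\Big|\frac{\Gamma(i\tau)}{\gamma_a(i\tau)}\Big|\le\frac{(a-1)!}{|\tau|^a}.
\]
The operators $A^{-i\tau}$ are unitary. Integrating over $|\tau|\ge s$ therefore gives
\begin{equation}\label{L2}
\|S^*f\|_2\lesssim e^{-c\sqrt n}\|f\|_2 .
\end{equation}

\emph{Interpolation.} On an interval, a weight with $A_p$ characteristic at most $K$ satisfies $\langle w^{1+\delta}\rangle\le4\langle w\rangle^{1+\delta}$ for $0<\delta\le c/K$; see for example \cite{HP}. By \cite[Corollary 3.4]{SZ}, such an estimate carries over, with the same constants, to the heat averages of any weight on $\R^n$ with $Q_p^A(w)<K$. In view of the first estimate of the theorem,
\begin{equation}\label{rh}
T_t(w^{1+\delta})\le4(T_tw)^{1+\delta},\qquad T_t(\sigma^{1+\delta})\le4(T_t\sigma)^{1+\delta}\qquad(0<\delta\le e^{-CL}).
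\end{equation}
Let $\rho=e^{-C_1L}$, with $C_1$ a large constant. Define $q$ and the weight $v$ by
\[
\frac1p=\frac{1-\rho}q+\frac\rho2,\qquad v=w^{1/(1-p\rho/2)}.
\]
Then $v^{-1/(q-1)}=\sigma^{1/(1-p'\rho/2)}$, and \eqref{rh} gives $Q_q^A(v)\le e^{CL}$. By \eqref{heat-max} and \eqref{pointwise}, $S^*$ has norm at most $\sqrt n\,e^{CL}$ on $L^q(v)$.

We have $L^p(w)=[L^q(v),L^2]_\rho$. Interpolating with \eqref{L2}, first for finite sets of radii, we obtain
\[
\|S^*\|_{L^p(w)\to L^p(w)}\le e^{CL}\sqrt n\,e^{-c\rho\sqrt n}\lesssim e^{CL}/\rho .
\]
The theorem now follows from \eqref{pointwise}.
\end{proof}

\section{Negative results: power weights}\label{sec-negative}

\begin{proof}[Proof of Proposition \ref{prop-negative}]
Fix $a>0$ and let $w_n(x)=|x|^{a\sqrt n}$ on $\R^n$, for $n>a^2$. By Stirling's formula,
\[
T_tw_n(0)\,T_t(w_n^{-1})(0)=\frac{\Gamma(\frac{n+a\sqrt n}2)\,\Gamma(\frac{n-a\sqrt n}2)}{\Gamma(\frac n2)^2}\longrightarrow e^{a^2/2}\qquad(n\to\infty).
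\]
Since $a$ is arbitrary, it suffices to show that $\limsup_nQ_2^{class}(w_n)\le e^{a^2/4}$.

By homogeneity and rotation invariance, we need only consider balls $B(d_ne_1,1)$ with $d_n\ge0$. Passing to a subsequence, we may assume that $d_n/(1+d_n^2)\to s$, where $s\le\frac12$. Let $y$ be uniform in the unit ball, and put
\[
Z=\frac{|d_ne_1+y|^2}{1+d_n^2}=1+\frac{2d_ny_1-(1-|y|^2)}{1+d_n^2}.
\]
The product of the two means over the ball is $\E Z^{a\sqrt n/2}\,\E Z^{-a\sqrt n/2}$. The variable $\frac{\sqrt n}2\log Z$ converges in law to a centred Gaussian variable of variance $s^2$.

Its exponential moments converge too. On $\{Z\ge\frac1{16}\}$, we have $|\log Z|\lesssim|y_1|+1-|y|^2$, where $\sqrt n\,y_1$ has Gaussian tails and $n(1-|y|^2)$ has exponential tails, uniformly in $n$. The event $\{Z<\frac1{16}\}$ is empty unless $d_n<2$. In that case $\mathbb P(Z<u)\le(5u)^{n/2}$, so the contribution of this event tends to $0$. The product therefore tends to $e^{a^2s^2}\le e^{a^2/4}$.
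\end{proof}

\begin{remark}\rm
The exponent $\alpha$ in Theorems \ref{thm-calculus} and \ref{thm-riesz} cannot be lowered, even for fixed $n$. Take the usual test pair $w=|x|^{(n-\delta)(p-1)}$ and $f=|x|^{\delta-n}1_{|x|<1}$, with $\delta\to0$. Then $Q$ is of order $\delta^{1-p}$, while $|Rf(x)|$ and $|A^if(x)|$ are at least $c_n\delta^{-1}|x|^{-n}$ for $|x|>2$. This forces an exponent of at least $\frac1{p-1}$, and by duality an exponent of at least $1$.

Three questions remain open. We do not know whether the logarithmic factors can be removed. We do not know whether $M$ obeys a dimension-free bound with Buckley's exponent $\frac1{p-1}$. Finally, Lemma \ref{lem-radial} uses rotations, and we do not know whether the three theorems hold when the characteristic is taken over cubes.
\end{remark}

\end{document}
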